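\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,bm,bbm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\spn}{\langle\mathcal{X}\rangle}
\newcommand{\xx}{\bm{x}}
\newcommand{\KK}{\bm{K}}
\newcommand{\udf}{\bm{\varphi_u}}
\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

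\begin{document}
\title[Bounded-oscillation unconditional bases]{Sharp characterizations of\\ bounded-oscillation unconditional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena and Berasategui proved that a basis is bounded-oscillation unconditional if and only if it is truncation quasi-greedy. We sharpen this theorem at both ends. First, we determine all the scalar functions whose bounded action on the coefficients characterizes these bases. In particular, the bounded action of any non-Lipschitz function forces bounded-oscillation unconditionality. Second, we show that a truncation quasi-greedy basis of a Banach space whose dual has finite cotype becomes isometrically unconditional on sets of prescribed oscillation after renorming. In a general Banach space the constant $1+\eta$ can be reached with logarithmic distortion. An almost greedy basis of $\ell_1$ shows that this distortion is optimal, so that the constant $1$ cannot always be attained.
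\end{abstract}
\maketitle

\section{Introduction}\noindent
A normalized weakly null sequence need not have an unconditional subsequence \cite{MR}, but it always has subsequences on which many coordinate projections are under control. Elton's near unconditionality \cite{Elton} and the bounded-oscillation unconditionality of Dilworth, Odell, Schlumprecht and Zs\'ak \cite{DOSZ09} were introduced to make this precise, and Zhu \cite{Zhu} has recently shown that one can even extract quasi-greedy subsequences. The present paper concerns the structure of the bases that have these properties, when no passage to a subsequence is allowed. We begin with the terminology.

Throughout, $\XX$ is a $p$-Banach space, $0<p\le 1$, over the real or complex field $\FF$. Up to renorming, this covers all quasi-Banach spaces. As in \cite{AAB}, a \emph{basis} is a bounded sequence $\XB=(\xx_n)_{n=1}^\infty$ with dense linear span $\spn$ and with a bounded sequence $(\xx_n^*)_{n=1}^\infty$ of biorthogonal functionals. For $f\in\XX$, $s>0$, a finite set $A\subset\NN$ and unimodular scalars $\varepsilon=(\varepsilon_n)$ we put
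\begin{gather*}
S_A(f)=\sum_{n\in A}\xx_n^*(f)\xx_n,\qquad
\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\xx_n,\qquad
\Ind_A=\sum_{n\in A}\xx_n,\\
A(f,s)=\{n\in\NN\colon \abs{\xx_n^*(f)}\ge s\}.
\end{gather*}
The last set is finite. We write $\varepsilon(f)$ for the sequence of signs of the coefficients of $f$, with $\sgn(0)=1$, and $\abs{g}\le\abs{f}$ if $\abs{\xx_n^*(g)}\le\abs{\xx_n^*(f)}$ for all $n$. If no coefficient of $f$ vanishes on $A$, then $\osc(f,A)$ is the ratio between the largest and the smallest of the numbers $\abs{\xx_n^*(f)}$, $n\in A$.

Given $0<t\le1$, let $\Phi(t)\in[1,\infty]$ be the best constant in
\[
\norm{S_A(f)}\le \Phi(t)\norm{f},\qquad \osc(f,A)\le 1/t.
\]
The basis is \emph{bounded-oscillation unconditional} if $\Phi(t)<\infty$ for all $t$; see \cite[Sections 1 and 2]{AAB} for the agreement with the definition in \cite{DOSZ09}. If we only test vectors $f$ whose coefficients have modulus at most $1$ and sets $A\subset A(f,t)$, we obtain Elton's function $\phi(t)\le\Phi(t)$. The number $\phi(1)$ is the constant of \emph{quasi-greediness for largest coefficients}.

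A finite set $A$ is a \emph{greedy set} of $f$ if $\abs{\xx_n^*(f)}\ge\abs{\xx_k^*(f)}$ for $n\in A$ and $k\notin A$. The basis is \emph{quasi-greedy} if $\norm{S_A(f)}\lesssim\norm{f}$, and \emph{truncation quasi-greedy} if
\[
\min_{n\in A}\abs{\xx_n^*(f)}\norm{\Ind_{\varepsilon(f),A}}\lesssim\norm{f},
\]
in both cases for all $f$ and all greedy sets $A$ of $f$. It is \emph{democratic} if $\norm{\Ind_A}\lesssim\norm{\Ind_B}$ for $\abs{A}\le\abs{B}$. The \emph{almost greedy} bases are the democratic quasi-greedy ones \cite{DKKT}. Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 1.5]{AAB}}]\label{thm:AAB}
For any basis, bounded-oscillation unconditionality, the condition $\Phi(1)<\infty$, and truncation quasi-greediness are equivalent.
\end{theorem}

Each of these three conditions bounds an operator that applies a fixed function to all the coefficients. Given $\psi\colon\FF\to\FF$, always with $\psi(0)=0$, define
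\[
T_\psi(f)=\sum_n\psi(\xx_n^*(f))\,\xx_n,\qquad f\in\spn.
\]
Let $\norm{T_\psi}$ be the supremum of $\norm{T_\psi(f)}/\norm{f}$ over $f\in\spn\setminus\{0\}$, and let $\Lip(\psi)\in[0,\infty]$ be the Lipschitz constant of $\psi$. The functions behind Theorem~\ref{thm:AAB} are
\begin{equation}\label{eq:three}
z\,\chi_{\{t\le\abs{z}\le1\}},\qquad z\,\chi_{\{\abs{z}=1\}},\qquad \sgn(z)\,\chi_{\{\abs{z}\ge1\}}.
\end{equation}
We ask which functions can replace them, and how small the resulting unconditionality constants can be made.

For the second question we use a constant that dominates all the previous ones. Let $\Gamma(t)$ be the least $C$ such that
\[
\norm{g}\le C\norm{f},\qquad f\in\XX,\ g\in\spn,\ \abs{g}\le\abs{f},\ \osc(g,\supp(g))\le1/t.
\]
Then $\phi\le\Phi\le\Gamma$, and the truncation quasi-greedy constant is at most $\Gamma(1)$. We also set
\[
\nu(A)=\sup_{\abs{b_n}\le1}\Bigl\lVert\sum_{n\in A}b_n\xx_n\Bigr\rVert,\qquad
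\KK=\sup_{s>0,\ \norm{f}\le1}s\,\nu(A(f,s)).
\]
An equivalent $p$-norm $\norm{\cdot}_0$ has \emph{distortion} at most $M$ if, after multiplying it by a constant, $\norm{\cdot}\le\norm{\cdot}_0\le M\norm{\cdot}$.

\begin{theorem}\label{thm:main}
Let $\XB$ be a basis of a $p$-Banach space. The following are equivalent.
\begin{enumerate}[(i),leftmargin=*,widest=iii]
\item $\norm{T_\psi}<\Lip(\psi)$ for some function $\psi$.
\item $\XB$ is truncation quasi-greedy.
\item $\KK<\infty$.
\item For all $t,\eta\in(0,1]$ there is an equivalent $p$-norm for which $\Gamma(t)\le1+\eta$.
\end{enumerate}
The $p$-norm in \textup{(iv)} can be chosen with distortion at most
\begin{equation}\label{eq:distortion}
\KK\Bigl(2+\log_2\frac{1}{\eta t}\Bigr)^{1/p}.
\end{equation}
\end{theorem}

The functions in \eqref{eq:three} are discontinuous, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:AAB}. With $\psi(z)=z\chi_{\{\abs z\ge1\}}$ it also recovers the fact that quasi-greedy bases are truncation quasi-greedy \cite[Theorem 4.13]{AABW}. The inequality in (i) has to be strict (Lemma~\ref{lem:lip}). The statement is in the spirit of the classical theorems on functions that operate on a function algebra, such as Katznelson's theorem on square roots \cite{Katz}. It leads to a complete answer to the first question.

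\begin{theorem}\label{thm:class}
Let $0<p\le1$ and $\psi\colon\FF\to\FF$ with $\psi(0)=0$. The bases of $p$-Banach spaces for which $\norm{T_\psi}<\infty$ are exactly the bounded-oscillation unconditional ones if and only if $\psi$ is not Lipschitz and, for some $\lambda\in\FF$,
\begin{equation}\label{eq:dini}
\sum_{k\in\mathbb Z}\ \sup_{2^k\le\abs{z}<2^{k+1}}\abs{\frac{\psi(z)}{z}-\lambda}^p<\infty.
\end{equation}
\end{theorem}

It remains to decide whether one can take $\eta=0$ in (iv). If the triangle inequality may be sacrificed, this is easy: in the style of the renormings in \cite{AABW}, use the quasi-norm $\max\{\norm f,t^{-1}\sup_s s\,\nu(A(f,s))\}$. For norms, the closest results that we know of require bidemocracy \cite{DOSZ11,AABB,MA}; see \cite{DKOSZ} for almost isometric renormings of greedy bases, and \cite{AAB2} for bases with $\phi(1)=1$. Our answer needs neither democracy nor quasi-greediness.

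Say that a basis of a Banach space has a \emph{tight unconditional minorant} if there are a norm $\norm{\cdot}_u$ on $\spn$ and a constant $C$ such that
\begin{equation}\label{eq:minorant}
\norm{g}_u\le\norm{f}_u\le\norm{f}\quad\text{if }\abs{g}\le\abs{f},
\qquad
\norm{\Ind_{\varepsilon,A}}\le C\norm{\Ind_A}_u\quad\text{for all }\varepsilon,A.
\end{equation}
That is, $\XB$ dominates an unconditional basis of a Banach space, and the two bases are equivalent on vectors with coefficients of constant modulus.

\begin{theorem}\label{thm:cotype}
Let $\XB$ be a basis of a Banach space $\XX$ whose dual has finite cotype. The following are equivalent.
\begin{enumerate}[(i),leftmargin=*,widest=iii]
\item $\XB$ is truncation quasi-greedy.
\item $\XB$ has a tight unconditional minorant.
\item For each $t\in(0,1]$ there is an equivalent norm for which $\phi(t)=\Phi(t)=\Gamma(t)=1$.
\end{enumerate}
The norm in \textup{(iii)} can be chosen with distortion at most $C\KK(1-\log t)$, where $C$ depends only on $\XX$.
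\end{theorem}

This applies to all spaces of nontrivial type, and in particular to the superreflexive ones. Without a hypothesis on the space the result fails. In fact, for Banach spaces the bound \eqref{eq:distortion} has the right order in its three parameters simultaneously.

\begin{theorem}\label{thm:example}
The space $\ell_1$ has an almost greedy Schauder basis that satisfies $\phi(1)>1$ for every equivalent norm. Moreover, for each $\kappa\ge1$ there is an equivalent norm $\norm{\cdot}_{(\kappa)}$, for which this basis has $\KK\le42\kappa$, with the following property. For all $t,\eta\in(0,1]$, any equivalent norm for which $\phi(t)\le1+\eta$ has distortion at least
\[
\frac{\kappa}{16}\Bigl(2+\log_2\frac1{\eta t}\Bigr)
\]
with respect to $\norm{\cdot}_{(\kappa)}$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:class} are proved in Section~\ref{sect:char}, and Theorem~\ref{thm:cotype} in Section~\ref{sect:iso}. Section~\ref{sect:example} contains the construction behind Theorem~\ref{thm:example}. We also use it there to show that the cotype hypothesis is necessary for spaces $\XX\simeq\ell_2(\XX)$ with a truncation quasi-greedy basis.

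\section{Operators that characterize bounded-oscillation unconditional bases}\label{sect:char}\noindent
Two elementary facts will be used repeatedly. First,
\[
\Lambda(f)=\sup\{\norm{g}\colon g\in\spn,\ \abs g\le\abs f\},\qquad f\in\spn,
\]
is a $p$-norm that increases with the moduli of the coefficients, and $\nu(A)=\Lambda(\Ind_A)$. In particular, $\nu^p$ is monotone and subadditive. Second, every $f\in\XX$ is a limit of vectors of $\spn$ that have the same coefficients as $f$ on a prescribed finite set $A$: if $f_k\in\spn$ tend to $f$, take $f_k+S_A(f-f_k)$.

The first lemma uses the absorption argument from the proof of Theorem~\ref{thm:AAB}, together with the reduction to a single choice of signs from \cite[Section 2]{AAB2}.

\begin{lemma}\label{lem:onesign}
Suppose that $\norm{\Ind_A}\le C\norm{\Ind_A+f}$ for all finite $A$ and all $f\in\spn$ with $S_A(f)=0$. Then $\KK<\infty$.
\end{lemma}

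\begin{proof}
By density, the hypothesis extends to all $f\in\XX$ with $S_A(f)=0$. For such $f$ it gives $\norm{\Ind_B}\le C\norm{\Ind_A+f}$ for every $B\subset A$. Every family in $[0,1]^A$ has the form $\sum_{j\ge1}2^{-j}\chi_{B_j}$ with $B_j\subset A$. Splitting scalars into the positive and negative parts of their real and imaginary parts, we get
\[
\nu^p(A)\le C_1\norm{\Ind_A+f}^p,\qquad C_1=\frac{4C^p}{2^p-1}.
\]
Choose $\delta>0$ with $C_1\delta^p=1/2$. Now let $f\in\XX$ be arbitrary, and let $z\ne0$ and a finite set $A$ satisfy $\abs{\xx_n^*(f)-z}\le\delta\abs z$ for $n\in A$. Then
\[
\abs z^p\nu^p(A)\le C_1\norm{f+z\Ind_A-S_A(f)}^p\le C_1\norm f^p+\tfrac12\abs z^p\nu^p(A),
\]
so that $\nu^p(A)\le2C_1\abs z^{-p}\norm f^p$. Cover $\{z\in\FF\colon1\le\abs z\le2\}$ by $N$ discs of radius $\delta$ with centres in this set. Their dilates by the factors $2^ks$, $k\ge0$, cover $\{\abs z\ge s\}$. Hence
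\[
\nu^p(A(f,s))\le2NC_1s^{-p}\norm f^p\sum_{k=0}^\infty2^{-kp}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is clear that (iv) implies (ii). If (ii) holds, the third function in \eqref{eq:three} satisfies $\norm{T_\psi}<\infty=\Lip(\psi)$, which gives (i).

Assume (i), and put $C=\norm{T_\psi}$. There are scalars $z\ne z'$, and we may suppose $z\neq0$, with $\abs{\psi(z)-\psi(z')}>C\abs{z-z'}$. Given a finite set $A$ and $f\in\spn$ with $S_A(f)=0$, let
\[
g=z(\Ind_A+f),\qquad g'=g+(z'-z)\Ind_A.
\]
Since $T_\psi(g)-T_\psi(g')=(\psi(z)-\psi(z'))\Ind_A$, we have
\[
\abs{\psi(z)-\psi(z')}^p\norm{\Ind_A}^p\le C^p\bigl(2\norm g^p+\abs{z-z'}^p\norm{\Ind_A}^p\bigr).
\]
The last summand can be absorbed by the left-hand side. Lemma~\ref{lem:onesign} then gives (iii).

Finally, assume (iii) and fix $t,\eta\in(0,1]$. Put $\delta=\eta/(1+\eta)$ and $s_k=2^k\delta t$, and let $m$ be the least integer with $s_m\ge1$. Then $1\le m\le2+\log_2(1/(\eta t))$. Set $M=\KK m^{1/p}$ and
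\[
\norm f_0^p=\inf\bigl\{\Lambda^p(f_0)+M^p\norm{f-f_0}^p\colon f_0\in\spn\bigr\},\qquad f\in\XX.
\]
Since $M\ge\KK\ge1$, this is a $p$-norm with $\norm\cdot\le\norm\cdot_0\le M\norm\cdot$. Moreover, $\norm{\cdot}_0\le\Lambda$ on $\spn$.

Let $f$ and $g$ be as in the definition of $\Gamma(t)$. After scaling, the nonzero coefficients of $g$ have moduli in $[t,1]$. Take any $f_0\in\spn$, and set $h=f-f_0$. For $n\in\supp(g)$,
\begin{align*}
\abs{\xx_n^*(g)}&\le\abs{\xx_n^*(f_0)}+\min\{\abs{\xx_n^*(h)},1\}\\
&\le\abs{\xx_n^*(f_0)}+s_0+\sum_{k=0}^{m-1}s_k\,\chi_{A(h,s_k)}(n),
\end{align*}
where we used that $s_0+\sum_{k=0}^js_k=s_{j+1}$. As $s_0\le\delta\abs{\xx_n^*(g)}$, it follows that
\[
(1-\delta)^p\Lambda^p(g)\le\Lambda^p(f_0)+\sum_{k=0}^{m-1}s_k^p\,\nu^p(A(h,s_k))\le\Lambda^p(f_0)+M^p\norm h^p.
\]
Taking the infimum over $f_0$ yields $\norm g_0\le\Lambda(g)\le(1+\eta)\norm f_0$.
\end{proof}

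We now determine separately when the boundedness of $T_\psi$ is sufficient, and when it is necessary, for truncation quasi-greediness. The next example is a variant of the construction in \cite[Section 4]{AAB}.

\begin{lemma}\label{lem:lip}
There is a basis of a Banach space that is not truncation quasi-greedy and satisfies $\norm{T_\psi}\le\Lip(\psi)$ for all $\psi$.
\end{lemma}

\begin{proof}
Take the unit vectors in the completion of $c_{00}$ under the norm
\[
\max\Bigl\{\sup_n\abs{a_n},\ \sum_n\abs{a_{2n}-a_{2n-1}}\Bigr\}.
\]
The estimate for $T_\psi$ is immediate. For $A=\{1,\dots,2m\}$ we have $\norm{\Ind_A}=1$ and $\nu(A)\ge m$. So $\KK=\infty$.
\end{proof}

\begin{lemma}\label{lem:dini}
We have $\norm{T_\psi}<\infty$ for every truncation quasi-greedy basis of a $p$-Banach space if and only if \eqref{eq:dini} holds for some $\lambda$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:dini}, and denote its $k$th term by $\delta_k^p$. Given $f\in\spn$, let $A_k=A(f,2^k)\setminus A(f,2^{k+1})$. On $A_k$ the coefficients of $T_\psi(f)-\lambda f$ are bounded by $2^{k+1}\delta_k$. Therefore
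\[
\norm{T_\psi(f)-\lambda f}^p\le\sum_k\bigl(2^{k+1}\delta_k\,\nu(A_k)\bigr)^p\le(2\KK\norm f)^p\sum_k\delta_k^p.
\]

For the converse, call a finite nonempty set $Z\subset\FF\setminus\{0\}$ \emph{sparse} if it has at most one point in each set $\{2^k\le\abs z<2^{k+1}\}$, and put
\[
\Delta(Z)=\min_{\lambda\in\FF}\Bigl(\abs\lambda^p+\sum_{z\in Z}\abs{\psi(z)/z-\lambda}^p\Bigr).
\]
Let $R=\max_{z\in Z}\abs z^p$, and choose disjoint sets $G_z$, $z\in Z$, with $R\le\abs z^p\abs{G_z}\le2R$. Let $u=\sum_{z\in Z}z\chi_{G_z}$, and give the space of scalar functions on $\bigcup_zG_z$ the $p$-norm
\[
\norm a_Z^p=\min_{\lambda\in\FF}\bigl(R\abs\lambda^p+\norm{a-\lambda u}_{\ell_p}^p\bigr).
\]
Then $\norm u_Z^p\le R$ and $\norm{\psi\circ u}_Z^p\ge R\Delta(Z)$.

By sparseness and the summation of a geometric series, there is $C_p\ge1$, depending only on $p$, with $s^p\abs{\{\abs u\ge s\}}\le C_pR$ for all $s>0$. Since $\{\abs a\ge2s\}\subset\{\abs{a-\lambda u}\ge s\}\cup\{\abs{\lambda u}\ge s\}$, we obtain
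\[
s^p\abs{\{\abs a\ge2s\}}\le C_p\norm a_Z^p,\qquad \norm a_Z\le\norm a_{\ell_p}.
\]
Both inequalities pass to the $\ell_p$-sum of any sequence of these spaces. Hence the unit vectors of such a sum form a basis with $\KK^p\le2^pC_p$. If $T_\psi$ is bounded for all these bases, then $D:=\sup_Z\Delta(Z)<\infty$.

Fix a sparse set $Z$ and an integer $k_0$ with $2^{k_0}>\max_{z\in Z}\abs z$. The sets $Z\cup\{2^k\colon k_0\le k\le N\}$ are sparse, and the corresponding minimizers $\lambda_N$ satisfy $\abs{\lambda_N}^p\le D$. A cluster point $\lambda$ of $(\lambda_N)$ satisfies
\[
\sum_{z\in Z}\abs{\psi(z)/z-\lambda}^p+\sum_{k\ge k_0}\abs{2^{-k}\psi(2^k)-\lambda}^p\le D.
\]
In particular $\lambda=\lim_{k\to\infty}2^{-k}\psi(2^k)$, so $\lambda$ does not depend on $Z$. Taking the supremum over $Z$ gives \eqref{eq:dini}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:lip}, the boundedness of $T_\psi$ implies truncation quasi-greediness exactly when $\psi$ is not Lipschitz. Lemma~\ref{lem:dini} characterizes the reverse implication, and Theorem~\ref{thm:AAB} finishes the proof.
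\end{proof}

\section{Isometric renormings and unconditional minorants}\label{sect:iso}\noindent
From now on $\XX$ is a Banach space. By convexity, $\nu(A)=\max_\varepsilon\norm{\Ind_{\varepsilon,A}}$. A finitely supported sequence $w$ of nonnegative numbers will be called an \emph{admissible weight} if
\[
\sum_nw_n\abs{\xx_n^*(f)}\le\norm f,\qquad f\in\XX.
\]
We write $w(A)=\sum_{n\in A}w_n$. Our first result makes no assumption on the space.

\begin{proposition}\label{prop:iso}
For a basis $\XB$ of a Banach space, the following are equivalent.
\begin{enumerate}[(a),leftmargin=*]
\item $\XB$ has a tight unconditional minorant.
\item For every $t\in(0,1]$ there is an equivalent norm with $\Gamma(t)=1$.
\item For some $t\in(0,1)$ there is an equivalent norm with $\Gamma(t)=1$.
\item There is $C$ such that every finite set $A$ supports an admissible weight $w$ with $\nu(A)\le Cw(A)$.
\end{enumerate}
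If \textup{(d)} holds, the norm in \textup{(b)} can be chosen with distortion at most $C(1-\log t)$.
\end{proposition}

\begin{proof}
If (d) holds, then $\norm f_u=\sup_w\sum_nw_n\abs{\xx_n^*(f)}$, where $w$ runs over all admissible weights, satisfies \eqref{eq:minorant} with the same constant $C$.

Assume \eqref{eq:minorant}, and note that $C\ge1$. Extend $\norm\cdot_u$ to a continuous seminorm on $\XX$. By density, $\norm g_u\le\norm f_u$ whenever $g\in\spn$, $f\in\XX$ and $\abs g\le\abs f$. Put $M=C(1-\log t)$ and, as in \cite[Theorem 2.1]{DOSZ11}, take the maximum of the two norms:
\[
\norm f_0=\max\{\norm f,M\norm f_u\}.
\]
This norm has distortion at most $M$. If the nonzero coefficients of $g\in\spn$ have moduli in $[t,1]$, then
\[
\norm g=\norm{\int_0^1\Ind_{\varepsilon(g),A(g,s)}\,ds}\le C\int_0^1\frac{\norm g_u}{\max\{s,t\}}\,ds=M\norm g_u.
\]
So, if $\abs g\le\abs f$, we get $\norm g_0=M\norm g_u\le M\norm f_u\le\norm f_0$. This proves (b), which trivially implies (c).

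Assume (c). Since (d) is invariant under renorming, we may suppose that $\Gamma(t)=1$ for the given norm. Fix a finite nonempty set $A$. The convex function $F(b)=\norm{\sum_{n\in A}b_n\xx_n}$, $b\in\mathbb R^A$, is differentiable at some $b\in(t,1)^A$. Let $w=\nabla F(b)$. As $\Gamma(t)=1$, the function $F$ is nondecreasing in each variable on $(t,1)^A$, so $w\ge0$. Given $f\in\XX$, let $a=(\abs{\xx_n^*(f)})_{n\in A}$. For small $s>0$, two more applications of $\Gamma(t)=1$ give
\[
F(b+sa)\le\Bigl\lVert\sum_{n\in A}\varepsilon_n(f)b_n\xx_n+sf\Bigr\rVert\le F(b)+s\norm f.
\]
Differentiating at $s=0$ shows that $w$ is admissible. Finally, $\Gamma(t)=1$ and the homogeneity of $F$ yield
\[
t\,\nu(A)\le F(b)=\sum_{n\in A}w_nb_n\le w(A).\qedhere
\]
\end{proof}

Suppose that $\XX^*$ has finite cotype. Then there is $r\in(2,\infty)$ such that every operator from a $C(K)$-space into $\XX^*$ is $r$-summing \cite[Theorem 11.14]{DJT}. By Pietsch's domination theorem \cite[Theorem 2.12]{DJT}, there is a constant $C_0$ with the following property. For each finite set $B$ and each operator $T\colon\ell_\infty(B)\to\XX^*$ with $\norm T\le1$, there is a probability vector $(\lambda_n)_{n\in B}$ with $\norm{Tb}\le C_0\norm b_{L_r(\lambda)}$ for all $b$. In particular, every admissible weight $w$ supported on $B$ has an associated probability vector $\lambda$ such that
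\begin{equation}\label{eq:pietsch}
\Bigl\lVert\sum_{n\in B}b_nw_n\xx_n^*\Bigr\rVert\le C_0\Bigl(\sum_{n\in B}\lambda_n\abs{b_n}^r\Bigr)^{1/r},\qquad b\in\FF^B.
\end{equation}
We shall interpolate between this estimate and the weak-type estimate given by $\KK$. The scheme is a version of Maurey's extrapolation argument \cite{Maurey}.

\begin{proof}[Proof of Theorem~\ref{thm:cotype}]
Clearly (iii) implies (i). By Theorem~\ref{thm:main} and Proposition~\ref{prop:iso}, it suffices to show that if $\KK<\infty$ then condition (d) holds with $C=4C_0^r\KK$.

Fix a finite nonempty set $A$ and put $S=\nu(A)$. Choose $\varepsilon$ and a norm-one functional $x^*$ with $x^*(\Ind_{\varepsilon,A})=S$, and set $\mu_n=\abs{x^*(\xx_n)}$ for $n\in A$. Then $\mu(E)\le\nu(E)$ for all $E\subset A$, and $\mu(A)=S$. Let $B=\{n\in A\colon\mu_n>0\}$ and $\pi_n=\mu_n/S$. All sums below run over $B$.

The admissible weights supported on $B$ form a compact set, and some of them are strictly positive on $B$. Hence $\prod_{n\in B}w_n^{\pi_n}$ attains its maximum at a weight $w$ that is strictly positive on $B$. Let $\lambda$ be as in \eqref{eq:pietsch}. It is strictly positive too.

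Take $f\in\XX$ with $\norm f\le1$, and write $a_n=\abs{\xx_n^*(f)}$. With $q=r/(r-1)$, the dual form of \eqref{eq:pietsch} is
\[
\sum_n\lambda_n^{1-q}(w_na_n)^q\le C_0^q.
\]
On the other hand,
\[
\sum_n\mu_na_n^{1/2}=\int_0^\infty\mu(B\cap A(f,s^2))\,ds\le\int_0^\infty\min\Bigl\{S,\frac{\KK}{s^2}\Bigr\}\,ds=2\sqrt{\KK S}.
\]
H\"older's inequality, with exponent $(r+1)/(r-1)$ for the first sum and $(r+1)/2$ for the second, gives
\[
\sum_n\Bigl(\frac{\mu_n^2w_n^r}{\lambda_n}\Bigr)^{1/(r+1)}a_n\le(4C_0^r\KK S)^{1/(r+1)}=(CS)^{1/(r+1)}.
\]
In other words, the weight $w'$ on $B$ defined by
\[
\Bigl(\frac{w_n'}{w_n}\Bigr)^{r+1}=\frac SC\cdot\frac{\pi_n}{\lambda_n}\cdot\frac{\pi_n}{w_n}
\]
is admissible. By the choice of $w$ we have $\sum_n\pi_n\log(w_n'/w_n)\le0$. Jensen's inequality now gives
\[
\log\frac SC\le\sum_n\pi_n\log\frac{\lambda_n}{\pi_n}+\sum_n\pi_n\log\frac{w_n}{\pi_n}\le\log w(B).
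\]
Thus $\nu(A)\le Cw(A)$.
\end{proof}

We end the section with an application to duality. Put $\udf(m)=\sup_{\abs A\le m}\nu(A)$. A basis is \emph{bidemocratic} if $\sum_{n\in A}\abs{\xx_n^*(f)}\lesssim m\norm f/\udf(m)$ whenever $\abs A\le m$. The next result was known for spaces of nontrivial type; see \cite{DKKT} and \cite[Corollary 2.6]{Ans}.

\begin{corollary}
If $\XX^*$ has finite cotype, then every democratic truncation quasi-greedy basis of $\XX$ is bidemocratic.
\end{corollary}

\begin{proof}
Let $k\le m$ and $\abs A\le m$. Take $w$ as in Proposition~\ref{prop:iso}(d) and $\lambda$ as in \eqref{eq:pietsch}. Split $A$ into at most $2m/k$ sets $A_i$ of cardinality at most $k$. Evaluating $\sum_{n\in A_i}w_n\xx_n^*$ at $\Ind_{A_i}$ gives $w(A_i)\le C_0\lambda(A_i)^{1/r}\udf(k)$. Summing over $i$, we get $\udf(m)\lesssim(m/k)^{1-1/r}\udf(k)$.

By democracy and the finiteness of $\KK$, the $k$th largest coefficient of a norm-one vector is $\lesssim1/\udf(k)$. To conclude, observe that
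\[
\sum_{k=1}^m\frac1{\udf(k)}\lesssim\frac1{\udf(m)}\sum_{k=1}^m\Bigl(\frac mk\Bigr)^{1-1/r}\lesssim\frac m{\udf(m)}.\qedhere
\]
\end{proof}

\section{Almost greedy bases that admit no isometric renorming}\label{sect:example}\noindent
The basis in Theorem~\ref{thm:example} is a direct sum of finite bases. We enlarge the unit ball of a finite-dimensional $\ell_1$-space by adding martingale differences that imitate truncated Cauchy variables. Their orthogonality keeps the new ball bounded in weak-$\ell_1$. On the other hand, if $\phi(1)$ is close to $1$, they force the ratio $\norm{\Ind_A}/\abs A$ to grow from each generation of the martingale to the next.

Fix $L,J\in\NN$. Let $\Omega$ be an ordered alphabet made of consecutive intervals
\[
\Omega_1^+<\Omega_1^-<\dots<\Omega_L^+<\Omega_L^-,\qquad\abs{\Omega_k^\pm}=2^k.
\]
Thus $\abs\Omega=2N$, where $N=2^{L+1}-2$. Our index set is $I=\Omega^J\times\{0,\dots,J\}$ with the lexicographic order. We call $\Omega^J\times\{i\}$ the $i$th \emph{layer}. For a word $\sigma$ of length $\abs\sigma\le J$, possibly empty, let
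\[
B_\sigma=\{(\omega,0)\in I\colon\omega\text{ begins with }\sigma\}.
\]
If $j=\abs\sigma<J$, put $m_\sigma=(2N)^{J-j-1}$, and for $1\le k\le L$ define $v_{\sigma,k}\in\FF^I$ by
\[
v_{\sigma,k}(\omega,i)=
\begin{cases}
\pm2^{-k}&\text{if $\omega$ begins with $\sigma$, $\omega_{j+1}\in\Omega_k^\pm$, $i\in\{0,j+1\}$},\\
0&\text{otherwise.}
\end{cases}
\]
Counting coordinates gives
\begin{equation}\label{eq:v}
\abs{\supp(v_{\sigma,k})}=4\cdot2^km_\sigma,\quad
\norm{v_{\sigma,k}}_{\ell_1}=4m_\sigma,\quad
\norm{v_{\sigma,k}}_{\ell_2}^2=4\cdot2^{-k}m_\sigma.
\end{equation}
Two distinct vectors $v_{\sigma,k}$ and $v_{\tau,l}$ can overlap only in layer $0$, and only if one of the words, say $\tau$, properly extends the other. In that case $v_{\sigma,k}$ is constant on $B_\tau$, while $v_{\tau,l}$ has sum zero on $B_\tau$. Hence these vectors are pairwise orthogonal.

Set $u_{\sigma,l}=\sum_{k=1}^lv_{\sigma,k}$ for $0\le l\le L$. For $\kappa\ge1$ and $f\in\FF^I$, define
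\[
\norm f_{(\kappa)}=\min\Bigl\{\norm y_{\ell_1}+\frac1\kappa\sum_{\sigma,l}m_\sigma\abs{c_{\sigma,l}}\colon f=y+\sum_{\sigma,l}c_{\sigma,l}u_{\sigma,l}\Bigr\},
\]
where $\abs\sigma<J$ and $1\le l\le L$. We write $\norm\cdot=\norm\cdot_{(1)}$ and $\XX_{L,J}=(\FF^I,\norm\cdot)$, and we take the unit vectors as the basis. Note that
\begin{equation}\label{eq:kappa}
\kappa^{-1}\norm f\le\norm f_{(\kappa)}\le\norm f\le\norm f_{\ell_1}.
\end{equation}

\begin{lemma}\label{lem:good}
The space $\XX_{L,J}$ has the following properties.
\begin{enumerate}[(a),leftmargin=*]
\item The basis constant is at most $5$.
\item The identity factors through some $\ell_1^n$ with constant at most $4$.
\item $s\abs{A(f,s)}\le42\norm f$ for all $f$ and all $s>0$.
\item $\norm{S_B(f)}\le28\norm f$ for all $f$ and all greedy sets $B$ of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $\sigma$, the vectors $v_{\sigma,1},\dots,v_{\sigma,L}$ have successive supports. So a partial sum of $u_{\sigma,l}$ equals some $u_{\sigma,l'}$ plus a restriction of a single $v_{\sigma,k}$. By \eqref{eq:v} its norm is at most $5m_\sigma$. Partial sums also contract the $\ell_1$-norm, and (a) follows.

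To prove (b), let $v_{\sigma,k}^*(f)$ be $(2m_\sigma)^{-1}$ times the sum of $\sgn(v_{\sigma,k})f$ over the part of $\supp(v_{\sigma,k})$ outside layer $0$. These functionals are disjointly supported and biorthogonal to the vectors $v_{\sigma,k}$. With $v_{\sigma,L+1}^*=0$, the formulas
\[
y=f-\sum_{\sigma,k}v_{\sigma,k}^*(f)v_{\sigma,k},\qquad c_{\sigma,l}=v_{\sigma,l}^*(f)-v_{\sigma,l+1}^*(f)
\]
give a representation $f=y+\sum c_{\sigma,l}u_{\sigma,l}$ that depends linearly on $f$. Its cost $\norm y_{\ell_1}+\sum m_\sigma\abs{c_{\sigma,l}}$ equals $m_\sigma$ when $f=u_{\sigma,l}$, $l\ge1$, and is at most $3+1$ when $f$ is a unit vector. Hence the cost is always at most $4\norm f$. So the quotient map that defines $\norm\cdot$ has a linear right inverse of norm at most $4$.

For (c) and (d) we use a decomposition of Calder\'on--Zygmund type. Fix $s>0$ and a representation of $f$ that attains $\norm f$. Put $V_\sigma=\sum_l\abs{c_{\sigma,l}}$, and let $k_\sigma$ be the number of $k\in\{1,\dots,L\}$ with $2^{-k}V_\sigma>s$. Then $f=y+g+h$, where
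\[
h=\sum_{\sigma,l}c_{\sigma,l}\,u_{\sigma,\min\{l,k_\sigma\}},\qquad
g=\sum_\sigma\sum_{k>k_\sigma}\Bigl(\sum_{l\ge k}c_{\sigma,l}\Bigr)v_{\sigma,k}.
\]
Clearly $\norm y_{\ell_1}+\norm h\le\norm f$. Let $F=\supp(h)$. By \eqref{eq:v} and orthogonality,
\begin{align*}
\abs F&\le\sum_\sigma4m_\sigma\sum_{k\le k_\sigma}2^k\le\frac8s\sum_\sigma m_\sigma V_\sigma\le\frac{8\norm f}s,\\
\norm g_{\ell_2}^2&\le\sum_\sigma4m_\sigma V_\sigma\sum_{k>k_\sigma}2^{-k}V_\sigma\le8s\norm f.
\end{align*}
At each point of $A(f,s)\setminus F$, either $\abs y\ge s/2$ or $\abs g\ge s/2$. Chebyshev's inequality gives
\[
\abs{A(f,s)\cup F}\le(8+2+32)\norm f/s,
\]
which proves (c).

Let $B$ be a nonempty greedy set of $f$, and let $s=\min_B\abs f$. If $s=0$, then $S_B(f)=f$. Otherwise $B\subset A(f,s)$, $\abs f\le s$ off $B$, and
\[
S_B(f)=h+S_{B\cup F}(y+g)-S_{F\setminus B}(f).
\]
Consequently,
\begin{align*}
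\norm{S_B(f)}&\le\norm h+\norm y_{\ell_1}+\abs{B\cup F}^{1/2}\norm g_{\ell_2}+s\abs F\\
&\le(1+\sqrt{336}+8)\norm f\le 28\norm f.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:bad}
Let $\norm\cdot_0$ be a norm on $\FF^I$ with $\norm\cdot_{(\kappa)}\le\norm\cdot_0\le M\norm\cdot_{(\kappa)}$, and let $\phi$ be Elton's function for this norm.
\begin{enumerate}[(a),leftmargin=*]
\item $M\phi(2^{1-L})\ge\kappa L$.
\item If $\phi(1)\le1+2^{-L-2}$, then $1\le(1-2^{-L-2})^JM+4M/(\kappa L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=\abs\sigma<J$, split $B_\sigma$ into two halves $B_\sigma^\pm$ according to whether $\omega_{j+1}$ belongs to $\bigcup_k\Omega_k^+$ or to $\bigcup_k\Omega_k^-$. The functionals
\[
\xi(f)=\sum_{(\omega,0)\in B_\emptyset}f(\omega,0),\qquad
\zeta(f)=\sum_{(\omega,0)\in B_\emptyset^+}\bigl(f(\omega,0)-f(\omega,1)\bigr)
\]
have coefficients of modulus at most $1$ and vanish at every $v_{\sigma,k}$. So both are dominated by $\norm\cdot_{(\kappa)}$.

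To prove (a), let $u=u_{\emptyset,L}$ and $B=B_\emptyset^+$. We have $\abs u\le1/2$ everywhere and $u\ge2^{-L}$ on $B$. Therefore
\[
Lm_\emptyset=\zeta(S_B(u))\le\norm{S_B(u)}_0\le\phi(2^{1-L})\norm u_0\le\phi(2^{1-L})\frac{Mm_\emptyset}\kappa.
\]

To prove (b), put $\theta=L/(2N)$, so that $2^{-L-2}\le\theta\le1/4$, and define
\[
\rho_j=\max_{\abs\sigma=j}\frac{\norm{\Ind_{B_\sigma}}_0}{\abs{B_\sigma}},\qquad0\le j\le J.
\]
Testing with $\xi$ gives $\rho_0\ge1$, and \eqref{eq:kappa} gives $\rho_J\le M$.

Let $j<J$, and let $\sigma$ attain $\rho_j$. Since $\abs{B_\sigma}=2Nm_\sigma$, one of the halves $B=B_\sigma^\pm$ satisfies $\norm{\Ind_B}_0\ge Nm_\sigma\rho_j$. Take $u=\pm u_{\sigma,L}$ with the same sign. Then
\[
\Ind_B-S_B(u)=\sum_{k=1}^L(1-2^{-k})\sum_{\alpha\in\Omega_k^\pm}\Ind_{B_{\sigma\alpha}}.
\]
As $\abs{B_{\sigma\alpha}}=m_\sigma$, this vector has norm at most $(N-L)m_\sigma\rho_{j+1}$. The vector $\Ind_B-S_B(u)+u$ equals $1$ on $B$ and has modulus at most $1$ elsewhere. Hence
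\begin{align*}
Nm_\sigma\rho_j\le\norm{\Ind_B}_0
&\le(1+\theta)\norm{\Ind_B-S_B(u)+u}_0\\
&\le(1+\theta)\,m_\sigma\bigl((N-L)\rho_{j+1}+M/\kappa\bigr).
\end{align*}
Since $(1+\theta)(1-2\theta)\le1-\theta$, we obtain
\[
\rho_j\le(1-\theta)\rho_{j+1}+\frac{2M}{\kappa N}.
\]
Iterating, $1\le\rho_0\le(1-\theta)^JM+2M/(\kappa N\theta)$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\XX$ be the $\ell_1$-sum of the spaces $\XX_{L,J}$, $(L,J)\in\NN^2$, and let $\XB$ be the concatenation of their bases. By Lemma~\ref{lem:good}(b), $\XX$ is isomorphic to an infinite-dimensional complemented subspace of $\ell_1$, and therefore to $\ell_1$ \cite{Pel}. The other three estimates of that lemma pass to the sum. Thus $\XB$ is a quasi-greedy Schauder basis with $\abs A/42\le\norm{\Ind_A}\le\abs A$, so it is almost greedy.

Let $\norm\cdot_{(\kappa)}$ be the $\ell_1$-sum of the corresponding norms on the summands. By \eqref{eq:kappa} and Lemma~\ref{lem:good}(c), it is an equivalent norm with $\KK\le42\kappa$.

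Suppose that a norm of distortion $M$ with respect to $\norm\cdot_{(\kappa)}$ satisfies $\phi(t)\le1+\eta\le2$, and put $M'=M/\kappa$. Lemma~\ref{lem:bad}(a), with $L=1+\lfloor\log_2(1/t)\rfloor$, gives
\[
\max\{1,\log_2(1/t)\}\le2M'.
\]
If $L\in\NN$ satisfies $L+2\le\log_2(1/\eta)$, then Lemma~\ref{lem:bad}(b) applies for all $J$. Letting $J\to\infty$, we get $L\le4M'$. It follows that $\log_2(1/\eta)\le4M'+3$, an inequality that is trivial if there is no such $L$. Altogether,
\[
2+\log_2\frac1{\eta t}\le5+6M'\le16M'.
\]
Finally, an equivalent norm with $\phi(1)=1$ would satisfy this inequality with $t=1$ and every $\eta\in(0,1]$, which is impossible.
\end{proof}

The same finite bases show that the hypothesis of Theorem~\ref{thm:cotype} cannot be weakened among the spaces that are stable under $\ell_2$-sums.

\begin{corollary}\label{cor:converse}
Let $\XX$ be a Banach space with a truncation quasi-greedy basis. The following are equivalent.
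\begin{enumerate}[(i),leftmargin=*,widest=iii]
\item $\XX^*$ has finite cotype.
\item Every truncation quasi-greedy basis of $\ell_2(\XX)$ has a tight unconditional minorant.
\item Every truncation quasi-greedy basis of $\ell_2(\XX)$ satisfies $\phi(1)=1$ for some equivalent norm.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\XX^*$ has finite cotype, so does $\ell_2(\XX^*)$ \cite[Theorem 11.12]{DJT}. Hence (i) implies (ii) by Theorem~\ref{thm:cotype}, and (ii) implies (iii) by Proposition~\ref{prop:iso}.

If (i) fails, then $\XX^*$ contains the spaces $\ell_\infty^n$ uniformly, by the Maurey--Pisier theorem \cite[Theorem 14.1]{DJT}. These embeddings are adjoints of uniformly open surjections $\XX\to\ell_1^n$. Lifting the unit vectors, we see that $\XX$ contains uniformly complemented copies of the spaces $\ell_1^n$.

Let $\YY$ be the $\ell_2$-sum of the spaces $\XX_{L,J}$, each repeated infinitely often. By Lemma~\ref{lem:good}(b), $\YY$ is isomorphic to a complemented subspace of $\ell_2(\XX)$. Since $\YY\simeq\YY\oplus\YY$, we get $\ell_2(\XX)\simeq\ell_2(\XX)\oplus_2\YY$. The constant $\KK$ of an $\ell_2$-sum of bases is the supremum of the constants of the summands. So the natural basis of $\ell_2(\XX)\oplus_2\YY$ is truncation quasi-greedy. If an equivalent norm of distortion $M$ satisfied $\phi(1)=1$, then Lemma~\ref{lem:bad}(b) would give $L\le4M$ for all $L$. Thus (iii) fails.
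\end{proof}

\begin{remark}
We have not determined whether $\ell_2(\XX)$ can always be replaced with $\XX$ in Corollary~\ref{cor:converse}, nor whether the bound \eqref{eq:distortion} is optimal when $p<1$.
\end{remark}

\end{document}
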